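\documentclass[11pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Generic injectivity and zero entropy]{Generic injectivity and zero entropy for symbols of bounded weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two global rigidity theorems for bounded weighted composition operators on quasi-Banach spaces of entire functions of $d$ variables. The only requirement on the space is that quotients of its elements give local coordinates at one point, and the weight may have zeros. First, every dominant entire symbol is injective outside its critical set. Second, every dominant polynomial symbol is birational and has first dynamical degree one. For $d=1$, each theorem says that the symbol is affine. The second theorem comes from a holomorphic characterization of the polynomial maps of zero algebraic entropy. It follows that, in every dimension, a polynomial automorphism of positive algebraic entropy is not holomorphically linearizable, is not the time-one map of a holomorphic flow, and is the monodromy of a non-Stein bundle over $\C^*$. The proofs use auxiliary functions in place of periodic points.
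\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper asks which holomorphic maps $f:\C^d\to\C^d$ can be the symbol of a bounded weighted composition operator
\[
uC_f:h\mapsto u\cdot(h\circ f)
\]
on some space of entire functions. We show that a dominant symbol is generically injective, and that a dominant polynomial symbol has zero algebraic entropy. No symmetry of the space is needed.

For $d=1$, Ishikawa proved that the symbol is affine, for every infinite-dimensional quasi-Banach space and every nonzero weight \cite[Corollary~1.8]{Ish26}; the unweighted case is in \cite{Ish23}. His method is to bound the multipliers of periodic points. For $d\ge2$, it gives affineness when the space realizes all homogeneous jets of infinitely many degrees at each point, the weight has no zeros, and many affine maps are already known to be symbols \cite[Theorems~1.4 and~1.9]{Ish26}. Affineness is also known for many particular spaces; see, for example, \cite{CMS,IIS}.

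Two difficulties arise for a general space in several variables. Affineness is destroyed by a nonlinear change of coordinates, so it cannot be the conclusion. Moreover, a complicated map may have no periodic point at all. Examples are $(x,y)\mapsto(x+1,y^2)$ and the product of a translation with a H\'enon map. Our conclusions are invariant under changes of coordinates, and they exclude both examples.

Throughout, $V\subset\OO(\C^d)$ is a quasi-Banach space whose inclusion is continuous for the topology of locally uniform convergence. A holomorphic map $f:\C^d\to\C^d$ is \emph{dominant} if its Jacobian determinant $J_f$ is not identically zero. For a tuple $h=(h_0,\dots,h_d)$ of entire functions, put
\[
W(h):=\det\bigl(h_i,\ \partial_1h_i,\ \dots,\ \partial_dh_i\bigr)_{0\le i\le d}.
\]
We have $W(h)\not\equiv0$ if and only if $h_1/h_0,\dots,h_d/h_0$ are local coordinates at some point.

\begin{assumption}\label{ass:V}
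The space $V$ contains functions $h_0,\dots,h_d$ with $W(h)\not\equiv0$.
\end{assumption}

This holds as soon as the jet condition \cite[Assumption~1.2]{Ish26} holds at a single point. It also holds for every reproducing kernel Hilbert space of entire functions with a strictly positive definite kernel (see Appendix~\ref{app:comparison}). For $d=1$ it means $\dim V\ge2$.

Our first result applies to all entire symbols.

\begin{theorem}[generic injectivity]\label{thm:injective}
Let $V$ satisfy Assumption~\ref{ass:V}. Let $f:\C^d\to\C^d$ be a dominant holomorphic map and let $u\in\OO(\C^d)\setminus\{0\}$. If $uC_f$ is bounded on $V$, then $f$ is injective on $\{J_f\ne0\}$.
\end{theorem}

For a dominant polynomial map $f$, the \emph{first dynamical degree} is
\[
\lambda_1(f):=\lim_{n\to\infty}(\deg f^n)^{1/n},
\]
where $f^n$ is the $n$-th iterate. Its logarithm is the \emph{algebraic entropy} of $f$.

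\begin{theorem}[zero entropy]\label{thm:entropy}
Let $V$ satisfy Assumption~\ref{ass:V}. Let $f:\C^d\to\C^d$ be a dominant polynomial map and let $u\in\OO(\C^d)\setminus\{0\}$. If $uC_f$ is bounded on $V$, then $f$ is birational and $\lambda_1(f)=1$.
\end{theorem}

By a recent theorem of Hu \cite[Corollary~1.2]{Hu}, it follows that $\deg f^n=O(n^{2d-2})$. In general $f$ need not be injective on all of $\C^d$, and $\deg f^n$ need not be bounded (see Remark~\ref{rem:sharp}). In the following cases we can say more.

\begin{corollary}\label{cor:rigidity}
Let $f:\C^d\to\C^d$ be holomorphic. Call $f$ \emph{admissible} if $uC_f$ is bounded on $V$ for some $u\ne0$ and some $V$ satisfying Assumption~\ref{ass:V}.
\begin{enumerate}[label={\rm (\arabic*)}]
\item An admissible open map is injective, and an admissible proper map is an automorphism. For $d=1$, every admissible map is affine.
\item An admissible dominant polynomial map with $\deg f^n=(\deg f)^n$ for all $n$ is affine.
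\item A polynomial automorphism of $\C^2$ is admissible if and only if it is polynomially conjugate to an affine or an elementary automorphism.
\end{enumerate}
\end{corollary}

Thus, in one variable, infinite-dimensionality can be replaced by $\dim V\ge2$. The one-dimensional example following \cite[Corollary~1.8]{Ish26} shows that this is optimal.

\medskip
Boundedness enters our proofs only through a weak growth estimate. Write
\[
u_n:=\prod_{j=0}^{n-1}u\circ f^j,\qquad h_i^{(n)}:=u_n\cdot(h_i\circ f^n),\qquad h^{(n)}:=\bigl(h_0^{(n)},\dots,h_d^{(n)}\bigr).
\]

\begin{assumption}\label{ass:growth}
There are entire functions $u\ne0$ and $h_0,\dots,h_d$ with $W(h)\not\equiv0$ such that, for every compact set $K\subset\C^d$, every $\varepsilon>0$ and every $i$,
\[
\max_K\log^+\bigl|h_i^{(n)}\bigr|=O(e^{\varepsilon n})\qquad(n\to\infty).
\]
\end{assumption}

If $uC_f$ is bounded on $V$ and $h_i\in V$, then $h_i^{(n)}=(uC_f)^nh_i$, so the left-hand side is $O(n)$. Hence Theorems~\ref{thm:injective} and~\ref{thm:entropy} are contained in the next statement.

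\begin{theorem}[rigidity from growth]\label{thm:main}
Let $f:\C^d\to\C^d$ be a dominant holomorphic map.
\begin{enumerate}[label={\rm (\arabic*)}]
\item If $f$ satisfies Assumption~\ref{ass:growth}, then $f$ is injective on $\{J_f\neq0\}$.
\item If $f$ is a polynomial map, then $f$ satisfies Assumption~\ref{ass:growth} if and only if $\lambda_1(f)=1$.
\end{enumerate}
\end{theorem}

For instance, taking $u=1$ and $h=(1,z_1,\dots,z_d)$, we see that a dominant entire map with locally bounded iterates is generically injective. Part (2) describes an algebraic property of $f$ in terms of the complex structure alone, and this has consequences outside operator theory.

\begin{corollary}[holomorphic invariance of zero entropy]\label{cor:invariance}
Let $f$ and $g$ be dominant polynomial self-maps of $\C^d$, and let $\Phi:\C^d\to\C^d$ be a dominant holomorphic map with $\Phi\circ f=g\circ\Phi$. If $\lambda_1(g)=1$, then $\lambda_1(f)=1$.
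\end{corollary}

\begin{corollary}\label{cor:automorphism}
Let $f$ be a polynomial automorphism of $\C^d$ with $\lambda_1(f)>1$.
\begin{enumerate}[label={\rm (\arabic*)}]
\item The map $f$ is not holomorphically conjugate to an affine map.
\item The map $f$ is not the time-one map of a holomorphic action of $\C$ on $\C^d$.
\item The quotient of $\C\times\C^d$ by $(t,z)\mapsto(t+1,f(z))$, which is a $\C^d$-bundle over $\C^*$, is not Stein.
\end{enumerate}
\end{corollary}

For $d=2$, part (1) follows from the Friedland--Milnor classification \cite{FM} and the existence of infinitely many isolated periodic points, and part (2) is due to Buzzard and Forn{\ae}ss \cite{BF}. Part (3) extends the polynomial counterexamples to Serre's problem with fiber $\C^2$, due to Demailly \cite{Dem78} (see also \cite{Sko,Ros}), to every fiber dimension and every monodromy of positive algebraic entropy. Korshunov \cite{Kor} recently found holomorphically linearizable polynomial automorphisms of $\C^d$, $d\ge3$, with unbounded degree growth. So boundedness of the degrees, unlike the condition $\lambda_1=1$, is not a holomorphic invariant.

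\medskip
Let us describe the method. The homogeneous polynomials of degree $m$ in $h_0,\dots,h_d$ form a space of dimension of order $m^d$, and Assumption~\ref{ass:growth} controls them along the iteration. If the conclusion fails, each step of the iteration supplies a new function that is quantitatively independent of the others. In part (1) of Theorem~\ref{thm:main}, it is a coordinate separating two sheets of $f$. In part (2), it is a power of a coordinate whose degree has outgrown the others. After $N$ steps we have about $2^Nm^d$ functions, so some combination of them vanishes to order about $2^{N/d}m$. We then remove the new functions one at a time. Since everything is entire, each removal costs only a factor $1-\delta$ in the exponent, where $\delta$ is as small as we wish. What remains is too small to exist.

Several ingredients have a history. Combining a dimension count with the Schwarz lemma is the classical device of Siegel and of transcendence theory \cite{Lang}. The use of a three-circles inequality with exponent close to one is in the spirit of Skoda's use of Lelong's lemma \cite{Sko}. Lemma~\ref{lem:degree} is a dual form of Xie's recursive inequalities \cite{Xie,MX} and, like them, comes from Siu's inequality. Lemma~\ref{lem:psh} uses Demailly's approximation method \cite{Dem92}.

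In Section~\ref{sec:auxiliary} we collect the estimates for auxiliary functions, and in Section~\ref{sec:injective} we prove generic injectivity. Section~\ref{sec:growth} studies the iterates of a polynomial map on large polydiscs. Section~\ref{sec:entropy} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:applications} contains the corollaries and some examples. Appendix~\ref{app:comparison} relates Assumption~\ref{ass:V} to earlier hypotheses.

\section{Auxiliary functions}\label{sec:auxiliary}

We use the norm $|z|=\max_i|z_i|$ and measure radii logarithmically:
\[
B_s:=\{z\in\C^d:|z|\le e^s\},\qquad \|g\|_s:=\max_{B_s}|g|,\qquad \psi[s]:=\max_{B_s}\psi .
\]
Here $g$ is entire, and $\psi$ is continuous and plurisubharmonic. We also write $\|g\|_U=\max_U|g|$ for a compact set $U$. By the three-circles theorem, $\log\|g\|_s$ and $\psi[s]$ are convex nondecreasing functions of $s$.

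\begin{lemma}\label{lem:propagation}
Let $U\subset\C^d$ be a closed polydisc of positive radius, let $r\in\mathbb R$, and let $0<\delta<1$. For all sufficiently large $R$, every entire function $g$ satisfies
\[
\log\|g\|_r\le(1-\delta)\log\|g\|_U+\delta\log\|g\|_R .
\]
\end{lemma}

\begin{proof}
Write $U=p+B_a$. Choose $b>a$ with $B_r\subset p+B_b$, and define $c$ by $b=(1-\delta)a+\delta c$. If $B_R\supset p+B_c$, the claim is the three-circles theorem with center $p$.
\end{proof}

From now on, $\delta\in(0,1/6)$ is the number defined by
\[
1-6\delta=2^{-1/(2d)}.
\]
Given integers $N,m\ge1$, we put
\begin{equation}\label{eq:tau}
\tau_n:=2^{N/d}(1-6\delta)^nm\qquad(0\le n\le N).
\end{equation}
This sequence decreases from $\tau_0=2^{N/d}m$ to $\tau_N=2^{N/(2d)}m$.

A \emph{form} is a homogeneous polynomial in $d+1$ variables. A form, or a finite family of forms, is \emph{normalized} if the largest modulus of a coefficient is $1$.

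\begin{lemma}\label{lem:siegel}
Let $g_\alpha$, $\alpha\in\{0,1\}^N$, be entire functions, and let $\tilde h$ be a $(d+1)$-tuple of entire functions. There is a normalized family $(Q_\alpha)$ of forms of degree $m$ such that $Z=\sum_\alpha g_\alpha Q_\alpha(\tilde h)$ satisfies
\[
\log\|Z\|_r\le\log\|Z\|_R-2\tau_0\qquad\text{whenever }R\ge r+4 .
\]
\end{lemma}

\begin{proof}
Let $\nu=\lfloor\tau_0\rfloor\ge\tau_0/2$. Vanishing of $Z$ to order $\nu$ at the origin imposes
\[
\prod_{i=1}^d\frac{\nu-1+i}{i}<\prod_{i=1}^d\frac{2^{N/d}(m+i)}{i}=2^N\binom{m+d}{d}
\]
linear conditions. The right-hand side is the number of coefficients, so there is a nonzero solution, which we normalize. The Schwarz lemma gives $\|Z\|_r\le e^{-\nu(R-r)}\|Z\|_R$.
\end{proof}

In the rest of this section, $f$ is dominant, and $u$ and $h$ are as in Assumption~\ref{ass:growth}. Put
\[
a_n(s):=\log(d+1)+\max_{k\le n}\ \max_i\ \log^+\|h_i^{(k)}\|_s .
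\]
Then $a_n(s)=O(e^{\varepsilon n})$ for every $s$ and every $\varepsilon>0$. If $Q$ is a form of degree $m$ whose coefficients have modulus at most $1$, then
\begin{equation}\label{eq:upper}
\log\|Q(h^{(k)})\|_s\le m\,a_n(s)\qquad(k\le n),
\end{equation}
since $Q$ has at most $(d+1)^m$ terms. By homogeneity,
\begin{equation}\label{eq:shift}
Q(h^{(n+1)})=u^m\cdot\bigl(Q(h^{(n)})\circ f\bigr).
\end{equation}
We also have a lower bound of the same order as \eqref{eq:upper}.

\begin{lemma}\label{lem:lower}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\log\|Q(h^{(n)})\|_0\ge-C_\varepsilon e^{\varepsilon n}m
\]
for all $n\ge0$, all $m\ge1$, and all normalized forms $Q$ of degree $m$.
\end{lemma}

\begin{proof}
Put $g_n=Q(h^{(n)})$ and $x_n=-m^{-1}\log\|g_n\|_0$. The constants below do not depend on $n$, $m$ or $Q$.

The map $(w,z)\mapsto w\,h(z)$ from $\C^{d+1}$ to itself has Jacobian determinant $w^dW(h)(z)$. Hence the image of $\{|w|\le1\}\times B_0$ contains a closed polydisc $\Delta$ of positive radius, and $\|Q\|_\Delta\le\|g_0\|_0$. By the inequalities of Cauchy and Bernstein,
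\[
1\le\max_{|\zeta|\le1}|Q(\zeta)|\le e^{Cm}\|Q\|_\Delta .
\]
Therefore $x_0\le C$.

Since $f$ is dominant and $u\ne0$, there are $c>0$ and a closed polydisc $U$ of positive radius contained in $f(\{z\in B_0:|u(z)|\ge e^{-c}\})$. By \eqref{eq:shift}, $\|g_n\|_U\le e^{cm}\|g_{n+1}\|_0$. Apply Lemma~\ref{lem:propagation} with $r=0$ and with weights $e^{-\varepsilon/2}$ and $1-e^{-\varepsilon/2}$. Together with \eqref{eq:upper}, this gives
\[
-x_n\le e^{-\varepsilon/2}(c-x_{n+1})+a_n(R)
\]
for a fixed $R$. Thus $x_{n+1}\le e^{\varepsilon/2}(x_n+a_n(R))+c$. Since $a_n(R)=O(e^{\varepsilon n/2})$, we obtain $x_n\le C'(n+1)e^{\varepsilon n/2}$, and the claim follows.
\end{proof}

\section{Generic injectivity}\label{sec:injective}

We index our functions by binary words $\alpha$. The concatenation of two words is written $\alpha\alpha'$, and $\emptyset$ is the empty word.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
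Suppose that two distinct noncritical points have the same image. Let $\sigma_1$ and $\sigma_2$ be the corresponding local inverses of $f$, and let $P$ be a coordinate function separating the two points. Choose a closed polydisc $U$ of positive radius in the common domain of $\sigma_1$ and $\sigma_2$, on which
\[
u\circ\sigma_1,\qquad u\circ\sigma_2,\qquad P\circ\sigma_1-P\circ\sigma_2
\]
have no zeros. Choose $r\ge0$ with $\sigma_1(U)\cup\sigma_2(U)\subset B_r$.

Let $X$ and $Y$ be entire, let $m\ge1$, and put $Z=u^m\bigl(X\circ f+P\cdot(Y\circ f)\bigr)$. On $U$ we have
\[
X+(P\circ\sigma_i)\,Y=\frac{Z\circ\sigma_i}{(u\circ\sigma_i)^m}\qquad(i=1,2).
\]
Solving this system, we obtain a constant $C\ge0$, independent of $X$, $Y$ and $m$, such that
\begin{equation}\label{eq:sheets}
\max\{\|X\|_U,\|Y\|_U\}\le e^{Cm}\|Z\|_r .
\end{equation}
Fix $R\ge r+4$ for which Lemma~\ref{lem:propagation} holds with $U$, $r$ and $\delta$.

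Take any $N$ large enough that $C+1+a_N(R)\le\delta\,2^{N/(2d)}$. Then take
\[
m\ge N+\sum_{j=0}^{N-1}\log^+\|P\circ f^j\|_R .
\]
Let $(Q_\alpha)_{\alpha\in\{0,1\}^N}$ be a normalized family of forms of degree $m$. For a word $\alpha$ of length $n\le N$, define
\[
Z_\alpha:=\sum_{\alpha'\in\{0,1\}^{N-n}}Q_{\alpha\alpha'}(h^{(N-n)})\prod_{j=1}^{N-n}(P\circ f^{j-1})^{\alpha'_j}.
\]
For $n=N$, this is $Q_\alpha(h)$. For $n<N$, formula \eqref{eq:shift} gives
\[
Z_\alpha=u^m\bigl(Z_{\alpha0}\circ f+P\cdot(Z_{\alpha1}\circ f)\bigr).
\]
By \eqref{eq:upper} and the choice of $N$ and $m$,
\begin{equation}\label{eq:inj-upper}
\log\|Z_\alpha\|_R\le m\bigl(a_N(R)+1\bigr)\le\delta\tau_N,\qquad Cm\le\delta\tau_N .
\end{equation}

Choose the family $(Q_\alpha)$ by applying Lemma~\ref{lem:siegel} to $Z_\emptyset$. We claim that
\[
\log\|Z_\alpha\|_r\le-\tau_n\qquad\text{for every word $\alpha$ of length $n\le N$}.
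\]
For $n=0$, this follows from Lemma~\ref{lem:siegel} and \eqref{eq:inj-upper}. Suppose that it holds for $\alpha$, with $n<N$. By Lemma~\ref{lem:propagation}, \eqref{eq:sheets} and \eqref{eq:inj-upper}, for $i=0,1$,
\[
\log\|Z_{\alpha i}\|_r\le(1-\delta)(Cm-\tau_n)+\delta^2\tau_N\le-(1-3\delta)\tau_n\le-\tau_{n+1}.
\]
This proves the claim.

For $n=N$, we get $\log\|Q_\alpha(h)\|_0\le-2^{N/(2d)}m$ for all $\alpha$. At least one $Q_\alpha$ is normalized. For large $N$, this contradicts Lemma~\ref{lem:lower} with $n=0$.
\end{proof}

\section{Iterates of polynomial maps on large polydiscs}\label{sec:growth}

In this section, $f$ is a dominant polynomial map with $\lambda:=\lambda_1(f)>1$. No function space is involved. Our aim is to show that one step of a suitable iterate increases the maximum modulus at least as much as tripling the logarithm of the radius does, uniformly in time.

\begin{proposition}\label{prop:growth}
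There are an iterate $F$ of $f$ and constants $s_0,D_0\ge1$ with the following property. Put $M_n(s):=\max_{B_s}\log^+|F^n|$. Then, for all $n\ge0$ and $s\ge s_0$,
\[
M_n(3s)\le M_{n+1}(s)\le D_0M_n(s),\qquad M_n(0)\le\tfrac12M_n(s).
\]
\end{proposition}

For a dominant rational self-map $g$ of $\PP^d$, let $\deg_i g$ be the intersection number $(p_2^*H)^i\cdot(p_1^*H)^{d-i}$ on the graph of $g$. Here $H$ is a hyperplane, and $p_1,p_2$ are the two projections. So $\deg_1g=\deg g$, and $\deg_dg$ is the topological degree. The limits $\lambda_i=\lim_n(\deg_if^n)^{1/n}$ exist by \cite{RS}, and $1\le\lambda_i\le\lambda^i$ by B\'ezout's theorem.

Siu's inequality \cite[Theorem~2.2.15]{Laz} states that if $A$ and $\Gamma$ are nef $\mathbb Q$-divisors on a $d$-dimensional projective variety and $A^d>d\,A^{d-1}\cdot\Gamma$, then $A-\Gamma$ is big. By scaling and continuity, it implies that
\begin{equation}\label{eq:siu}
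(A^d)\,(\Gamma\cdot E^{d-1})\le d\,(A^{d-1}\cdot\Gamma)\,(A\cdot E^{d-1})
\end{equation}
for all nef real classes $A$, $\Gamma$ and $E$.

The first lemma says that once the degree of a polynomial has grown quickly for $j$ steps, it must grow in the next step too.

\begin{lemma}\label{lem:degree}
There are an iterate $F=f^k$, an integer $j\ge1$ and a real number $\Lambda\ge3$ such that
\begin{equation}\label{eq:initial}
\deg F^{i+1}\ge2\Lambda\deg F^i\qquad(0\le i<j),
\end{equation}
and such that every nonzero polynomial $P$ satisfies
\begin{equation}\label{eq:degree}
\deg(P\circ F^j)\le\max\Bigl\{\frac{1}{2\Lambda}\deg(P\circ F^{j+1}),\ \frac{\Lambda^j}{2}\deg P\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\ge1$ be the largest index with $\lambda_p=\lambda^p$. Choose $1<\nu<\theta<\lambda$ such that $\lambda_i\le\lambda^p\nu^{i-p}$ for all $i>p$. Put $c=\max\{1,\lambda_{d-1}/\lambda_d\}$, and fix $j\ge1$ with
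\begin{equation}\label{eq:j}
c\,\nu^{j+1}<\theta^j .
\end{equation}
Put $n=j+1$, $F=f^k$ and $\Lambda=\theta^k$, where $k$ will be large. Since $\deg F^i=\lambda^{ki+o(k)}$ for each fixed $i$, we have \eqref{eq:initial} and $\Lambda\ge3$ for large $k$. Below, $x\lesssim y$ means $x\le e^{o(k)}y$ as $k\to\infty$, with a factor that does not depend on $P$.

We may assume that $P$ is nonconstant. Put $a=\deg(P\circ F^n)$ and $b=\deg P$. Choose a smooth projective variety $Y$, with a birational morphism to $\PP^d$, on which $F$ and $F^n$ lift to morphisms $Y\to\PP^d$ and $P\circ F^n$ lifts to a morphism $Y\to\PP^1$. For $i=0,1,n$, let $H_i$ be the pull-back to $Y$ of the hyperplane at infinity by $F^i$. Let $\Gamma$ be the polar divisor of $P\circ F^n$ on $Y$. These four divisors are nef. Moreover, $aH_0-\Gamma$ and $bH_n-\Gamma$ are effective. Hence, for $0\le i\le d-1$,
\begin{equation}\label{eq:mixed}
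\Gamma\cdot H_n^i\cdot H_0^{d-1-i}\le\min\{a\deg_iF^n,\ b\deg_{i+1}F^n\}.
\end{equation}
The projection formula gives
\[
\Gamma\cdot H_1^{d-1}=\deg_dF\cdot\deg(P\circ F^j),\qquad H_n\cdot H_1^{d-1}=\deg_dF\cdot\deg F^j,
\]
and $H_0\cdot H_1^{d-1}=\deg_{d-1}F$.

Put $\gamma=(c\lambda^{-j})^k$ and $A=H_0+\gamma H_n$. Then
\[
A^d\ge\gamma^p\deg_pF^n\gtrsim(c\lambda)^{kp},\qquad
\frac{A\cdot H_1^{d-1}}{\deg_dF}=\frac{\deg_{d-1}F}{\deg_dF}+\gamma\deg F^j\lesssim c^k .
\]
For $i\le p-1$, we have $\gamma^i\deg_iF^n\lesssim(c\lambda)^{ki}\le(c\lambda)^{k(p-1)}$. For $p\le i\le d-1$, we have
\[
\gamma^i\deg_{i+1}F^n\lesssim(c\lambda)^{kp}\,\nu^{nk}\,(c\lambda^{-j}\nu^n)^{k(i-p)}\le(c\lambda)^{kp}\nu^{nk},
\]
by \eqref{eq:j}. Expand $A^{d-1}$, and use the first bound in \eqref{eq:mixed} for $i\le p-1$ and the second for $i\ge p$. We obtain
\[
\frac{A^{d-1}\cdot\Gamma}{A^d}\lesssim(c\lambda)^{-k}a+\nu^{nk}b .
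\]
Now \eqref{eq:siu}, with $E=H_1$, yields
\[
\deg(P\circ F^j)\lesssim\lambda^{-k}a+(c\,\nu^{j+1})^kb .
\]
By $\theta<\lambda$ and \eqref{eq:j}, for large $k$ we get $\deg(P\circ F^j)\le a/(4\Lambda)+\Lambda^jb/4$ for every $P$. This implies \eqref{eq:degree}.
\end{proof}

Fix $F$, $j$ and $\Lambda$ as in Lemma~\ref{lem:degree}. We now pass from degrees to norms, first for polynomials of bounded degree.

\begin{lemma}\label{lem:bounded}
For every $m$ there is $C_m$ such that
\[
\|P\circ F^j\|_s\le C_m\max\bigl\{\|P\circ F^{j+1}\|_{s/(2\Lambda)},\ \|P\|_{\Lambda^js/2}\bigr\}
\]
for all $s\ge0$ and all polynomials $P$ of degree at most $m$.
\end{lemma}

\begin{proof}
The space of these polynomials has two filtrations, one by $\deg(P\circ F^{j+1})$ and one by $\deg P$. Any two filtrations of a finite-dimensional space have a common adapted basis. Let $(E_l)$ be such a basis, and write $P=\sum_lc_l(P)E_l$.

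Put $v_l=\deg(E_l\circ F^{j+1})$. The functional $c_l$ vanishes on all $P$ with $\deg(P\circ F^{j+1})<v_l$. So it is a linear combination of the Taylor coefficients of $P\circ F^{j+1}$ of order at least $v_l$. Cauchy's inequality gives
\[
|c_l(P)|\,e^{tv_l}\le C\|P\circ F^{j+1}\|_t\qquad(t\ge0).
\]
In the same way, $|c_l(P)|\,e^{t\deg E_l}\le C\|P\|_t$. Finally,
\[
\|P\circ F^j\|_s\le C\sum_l|c_l(P)|\,e^{s\deg(E_l\circ F^j)},
\]
and it remains to apply \eqref{eq:degree} to each $E_l$.
\end{proof}

To remove the bound on the degree, we use the following case of the Ohsawa--Takegoshi theorem \cite{OT}. Let $\Omega$ be the open polydisc $\{|z|<\rho\}$, let $\varphi$ be a bounded plurisubharmonic function on $\Omega$, and let $z_0\in\Omega$. Then there is $g\in\OO(\Omega)$ such that
\begin{equation}\label{eq:OT}
g(z_0)=e^{\varphi(z_0)},\qquad\int_\Omega|g|^2e^{-2\varphi}\le C(d)\,\rho^{2d}.
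\end{equation}

\begin{lemma}\label{lem:psh}
There is $C_0\ge1$ with the following property. For every $\eta>0$ there is $s_1$ such that
\[
(\psi\circ F^j)[s]\le\max\Bigl\{(\psi\circ F^{j+1})\Bigl[\frac{s}{2\Lambda}\Bigr],\ \psi\Bigl[\frac{\Lambda^js}{2}\Bigr]\Bigr\}+\eta\,\psi[C_0s]
\]
for all $s\ge s_1$ and all continuous plurisubharmonic functions $\psi\ge0$ on $\C^d$.
\end{lemma}

\begin{proof}
Choose $C_1\ge1$ such that $F^j(B_s)$, $F^{j+1}(B_{s/(2\Lambda)})$ and $B_{\Lambda^js/2}$ lie in $B_{C_1s}$ for all $s\ge1$. Put $C_0=3C_1$. Let $s\ge1$. We may assume that $\psi[C_0s]>0$. For an integer $m\ge1$, put
\[
\varphi:=\frac{ms}{\psi[C_0s]}\,\psi .
\]
Then $0\le\varphi\le ms$ on $B_{C_0s}$. The constants $K_1,K_2,K_3$ below depend only on $F$, $j$ and $\Lambda$, and $C(m)$ may also depend on $m$.

Let $z_0$ be a point where $\varphi$ attains its maximum on $F^j(B_s)$. Take $g$ as in \eqref{eq:OT} on the interior of $B_{C_0s}$. The mean value inequality gives $\|g\|_{2C_1s}\le e^{(m+K_1)s}$. Let $P$ be the Taylor polynomial of $g$ of degree $m'=m+\lceil K_1\rceil+1$. By Cauchy's inequality for the homogeneous parts of $g$,
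\[
\|g-P\|_{C_1s}\le\sum_{l>m'}e^{-lC_1s}e^{(m+K_1)s}\le\tfrac12 .
\]
Since $\varphi\ge0$, it follows that
\begin{equation}\label{eq:P}
|P(z_0)|\ge\tfrac12e^{\varphi(z_0)},\qquad\int_{B_{C_1s}}|P|^2e^{-2\varphi}\le e^{2K_2s}.
\end{equation}

Let $(i,\sigma)$ be either $(j+1,s/(2\Lambda))$ or $(0,\Lambda^js/2)$, and put $J=J_{F^i}$. Outside its critical set, $F^i$ is at most $\deg_d(F^i)$-to-one. Changing variables in \eqref{eq:P}, we get
\[
\|J\cdot(P\circ F^i)\|_{L^2(B_\sigma)}\le\exp\bigl((\varphi\circ F^i)[\sigma]+K_3s\bigr).
\]
For polynomials $G_1,G_2$ of bounded degree and $\sigma\ge0$, we have
\[
\|G_1\|_\sigma\|G_2\|_\sigma\le C\|G_1G_2\|_{L^2(B_\sigma)},
\]
where $C$ depends only on $d$ and the degree bound. Indeed, this holds for $\sigma=0$ by compactness, and the general case follows by rescaling. Since $\|J\|_\sigma\ge\|J\|_0>0$, we conclude that
\[
\log\|P\circ F^i\|_\sigma\le(\varphi\circ F^i)[\sigma]+K_3s+C(m).
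\]
Combine this with Lemma~\ref{lem:bounded} for degree $m'$ and with \eqref{eq:P}. After enlarging $C(m)$, we obtain
\[
(\varphi\circ F^j)[s]\le\max\Bigl\{(\varphi\circ F^{j+1})\Bigl[\frac{s}{2\Lambda}\Bigr],\ \varphi\Bigl[\frac{\Lambda^js}{2}\Bigr]\Bigr\}+K_3s+C(m).
\]
Multiply by $\psi[C_0s]/(ms)$. Then choose $m$ with $K_3/m\le\eta/2$, and $s_1\ge1$ with $C(m)/(ms_1)\le\eta/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
There is $C\ge0$ with $\log^+|F|\le\deg F\cdot\log^+|z|+C$. Put $D_0=\deg F+C$. Then
\begin{equation}\label{eq:D0}
M_{n+1}(s)\le D_0M_n(s)\qquad\text{whenever }M_n(s)\ge1 .
\end{equation}
Choose an integer $q$ with $\Lambda^q\ge2C_0$, and let $s_1$ be given by Lemma~\ref{lem:psh} for $\eta=D_0^{-q}/4$. Choose $s_0\ge\max\{1,s_1\}$ with $F(B_0)\subset B_{s_0}$. We prove, by induction on $n$, that
\begin{equation}\tag{$\mathrm H_n$}
M_{n+1}(s)\ge M_n(\Lambda s)\qquad\text{for all }s\ge s_0 .
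\end{equation}
For fixed $i$, we have $M_i(s)=s\deg F^i+O(1)$ as $s\to\infty$. So, by \eqref{eq:initial}, we may enlarge $s_0$ so that $(\mathrm H_i)$ holds for $i<j$.

Let $n\ge j$, and assume $(\mathrm H_i)$ for all $i<n$. Then
\[
1\le s=M_0(s)\le M_1(s)\le\dots\le M_n(s)\qquad(s\ge s_0).
\]
We first show that
\begin{equation}\label{eq:half}
M_i(0)\le\tfrac12M_i(s_0)\qquad(i\le n).
\end{equation}
This is clear for $i=0$. If it holds for $i$, then convexity gives
\begin{equation}\label{eq:convex}
M_i(cs)\ge M_i(s)+(c-1)\bigl(M_i(s)-M_i(0)\bigr)\ge\frac{c+1}{2}M_i(s)
\end{equation}
for $c\ge1$ and $s\ge s_0$. If moreover $i<n$, then, since $\Lambda\ge3$,
\[
M_{i+1}(0)\le M_i(s_0)\le\tfrac12M_i(\Lambda s_0)\le\tfrac12M_{i+1}(s_0).
\]
This proves \eqref{eq:half}, and hence \eqref{eq:convex}, for all $i\le n$.

Now let $s\ge s_0$, and put $x=M_n(\Lambda s)>0$. Apply Lemma~\ref{lem:psh} to $\psi=\log^+|F^{n-j}|$, with $2\Lambda s$ in place of $s$:
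\[
M_n(2\Lambda s)\le\max\bigl\{M_{n+1}(s),\ M_{n-j}(\Lambda^{j+1}s)\bigr\}+\eta M_{n-j}(2C_0\Lambda s).
\]
The left-hand side is at least $3x/2$, by \eqref{eq:convex}. By $(\mathrm H_{n-j}),\dots,(\mathrm H_{n-1})$, we have $M_{n-j}(\Lambda^{j+1}s)\le x$. By $(\mathrm H_{n-j})$ and \eqref{eq:D0}, we have $M_{n-j}(\Lambda\sigma)\le D_0M_{n-j}(\sigma)$ for all $\sigma\ge s_0$. Hence
\[
\eta M_{n-j}(2C_0\Lambda s)\le\eta D_0^qM_{n-j}(\Lambda s)\le x/4 .
\]
Therefore $\max\{M_{n+1}(s),x\}\ge5x/4$. This forces $M_{n+1}(s)\ge x$, which is $(\mathrm H_n)$.

The proposition follows from $(\mathrm H_n)$, \eqref{eq:D0} and \eqref{eq:half}.
\end{proof}

\section{Zero entropy}\label{sec:entropy}

The next lemma replaces \eqref{eq:sheets}. It separates $X$ from $Y$ in a combination $X+PY$ when $P$ grows much faster than they do.

\begin{lemma}\label{lem:separation}
Let $D\ge1$, and put $\kappa=\delta/(2D)$ and $L=16/\kappa$. Let $t\ge8\cdot3^{d+1}/\kappa$ and $\tau>8/\kappa$. Suppose that $P$ is entire and that $\beta:=\log\|P\|_t$ satisfies
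\[
\kappa\tau\le\beta\le2\kappa\tau,\qquad\log\|P\|_0\le\beta/2,\qquad\log\|P\|_{t/\delta}\le D\beta .
\]
Suppose that $X$ and $Y$ are entire, with
\[
\|X\|_{Lt}\le e^\tau,\qquad\|Y\|_{Lt}\le e^\tau,\qquad\|X+PY\|_0\le e^{-\tau}.
\]
Then $\|X\|_0$ and $\|Y\|_0$ are at most $e^{-(1-4\delta)\tau}$.
\end{lemma}

\begin{proof}
Since $D\beta\le\delta\tau$ and $L\ge1/\delta$, we have $\log\|X+PY\|_{t/\delta}\le2\tau$. By convexity,
\begin{equation}\label{eq:small-t}
\log\|X+PY\|_t\le-(1-\delta)\tau+2\delta\tau=-(1-3\delta)\tau .
\end{equation}

Put $y=\log\|Y\|_0$, and suppose that $y>-(1-3\delta)\tau$. Then $\|X\|_0\le\|PY\|_0+e^{-\tau}\le e^{\beta/2+y+1}$. Convexity on $[0,Lt]$ gives
\[
\log\|X\|_t\le\beta/2+y+1+2\tau/L .
\]
By \eqref{eq:small-t}, it follows that
\begin{equation}\label{eq:PY-upper}
\log\|PY\|_t\le\beta/2+y+2+2\tau/L .
\end{equation}

For a lower bound, let $\mathcal M(g)$ be the mean of $\log|g|$ over the torus $\{|z_1|=\dots=|z_d|=e^t\}$, and put $\Delta(g)=\log\|g\|_t-\log\|g\|_{t-1}$. At points of $B_{t-1}$, the Poisson kernel of $B_t$ is at least $((e-1)/(e+1))^d\ge3^{-d}$. Applying this to the nonpositive plurisubharmonic function $\log|g|-\log\|g\|_t$, we get
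\[
\mathcal M(g)\ge\log\|g\|_t-3^d\Delta(g)
\]
for every entire $g\ne0$. By convexity,
\[
\Delta(P)\le\frac{D\beta}{t/\delta-t}\le\frac{\tau}{t},\qquad
\Delta(Y)\le\frac{\tau-y}{Lt-t}\le\frac{2\tau}{t}.
\]
Hence
\[
\log\|PY\|_t\ge\mathcal M(P)+\mathcal M(Y)\ge\beta+y-3^{d+1}\tau/t .
\]
Comparing with \eqref{eq:PY-upper}, we find
\[
\frac{\kappa\tau}{2}\le\frac\beta2\le2+\frac{2\tau}{L}+\frac{3^{d+1}\tau}{t}<\frac{\kappa\tau}{4}+\frac{\kappa\tau}{8}+\frac{\kappa\tau}{8},
\]
which is absurd.

So $\|Y\|_0\le e^{-(1-3\delta)\tau}$. Since $\beta/2\le\delta\tau/2$ and $\delta\tau/2>8$, we also have
\[
\|X\|_0\le e^{\beta/2}\|Y\|_0+e^{-\tau}\le e^{-(1-4\delta)\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
First suppose that $\lambda_1(f)=1$. Given $\varepsilon>0$, choose $k$ with $\deg f^k+1\le e^{\varepsilon k}$. Iterating the inequality $\log^+|f^k|\le\deg f^k\cdot\log^+|z|+C$, we get $\max_K\log^+|f^n|=O(e^{\varepsilon n})$ for each compact set $K$. So Assumption~\ref{ass:growth} holds with $u=1$ and $h=(1,z_1,\dots,z_d)$.

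Conversely, suppose that $f$ satisfies Assumption~\ref{ass:growth} and that $\lambda_1(f)>1$. Every iterate $f^k$ satisfies the assumption with the weight $u_k$, which is nonzero because $f$ is dominant. Thus we may replace $f$ by an iterate.

\smallskip
\emph{Step 1: choice of the iterate.}
Take $F$, $s_0$ and $D_0$ from Proposition~\ref{prop:growth}. Choose an integer $q$ with $3^q\ge1/\delta$, and put $D=D_0^q$. Let $\kappa$ and $L$ be as in Lemma~\ref{lem:separation}. Replace $f$ by $F^k$, where $3^k\ge L$, and from now on write $M_n(s)=\max_{B_s}\log^+|f^n|$. By Proposition~\ref{prop:growth}, for all $n\ge0$ and $s\ge s_0$,
\begin{equation}\label{eq:M}
M_n(Ls)\le M_{n+1}(s),\qquad M_n(s/\delta)\le DM_n(s),\qquad M_n(0)\le\tfrac12M_n(s).
\end{equation}
As in \eqref{eq:convex}, these imply $M_{n+1}(s)\ge M_n(3s)\ge2M_n(s)$. Choose $b\ge0$ with $f(B_0)\subset B_b$, and fix
\[
t\ge\max\{s_0,\ 8\cdot3^{d+1}/\kappa,\ 2b/\delta\}.
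\]

\smallskip
\emph{Step 2: the auxiliary functions.}
Take any $N$ large enough that
\begin{equation}\label{eq:N}
a_N(Lt)+1\le\tfrac12\,2^{N/(2d)},\qquad\log^+\|u\|_0\le\delta\,2^{N/(2d)} .
\end{equation}
Then take $m\ge N$ with $\kappa m\ge\max\{M_N(t),9\}$, and define $\tau_n$ by \eqref{eq:tau}. For $n\le N$, we have $\kappa\tau_n\ge M_n(t)$ and $\tau_n>8/\kappa$.

For $1\le n\le N$, choose a coordinate $z_{i(n)}$ with $\log\|z_{i(n)}\circ f^n\|_t=M_n(t)$, and put
\[
l_n:=\lceil\kappa\tau_n/M_n(t)\rceil,\qquad P_n:=z_{i(n)}^{\,l_n}.
\]
Then $\kappa\tau_n\le l_nM_n(t)\le2\kappa\tau_n$. By \eqref{eq:M}, the function $P_n\circ f^n$ satisfies the hypotheses on $P$ in Lemma~\ref{lem:separation}, with $\tau=\tau_n$.

The later functions $P_k$ are still small at time $n$. Indeed, for $0\le n<k\le N$,
\[
\log^+\|P_k\circ f^n\|_{Lt}\le l_kM_{n+1}(t)\le2^{n+1-k}\,l_kM_k(t)\le2^{n+2-k}\kappa\tau_n .
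\]
Since $\kappa<1/8$, we get
\begin{equation}\label{eq:later}
\sum_{k=n+1}^N\log^+\|P_k\circ f^n\|_{Lt}\le4\kappa\tau_n\le\tau_n/2 .
\end{equation}

Let $(Q_\alpha)_{\alpha\in\{0,1\}^N}$ be a normalized family of forms of degree $m$. For a word $\alpha$ of length $n\le N$, define
\[
Z_\alpha:=\sum_{\alpha'\in\{0,1\}^{N-n}}Q_{\alpha\alpha'}(h^{(n)})\prod_{k=1}^{N-n}(P_{n+k}\circ f^n)^{\alpha'_k}.
\]
For $n=N$, this is $Q_\alpha(h^{(N)})$. For $n<N$, formula \eqref{eq:shift} gives
\begin{equation}\label{eq:recursion}
u^m\cdot(Z_\alpha\circ f)=Z_{\alpha0}+(P_{n+1}\circ f^{n+1})\,Z_{\alpha1}.
\end{equation}
By \eqref{eq:upper}, \eqref{eq:N} and \eqref{eq:later},
\begin{equation}\label{eq:ent-upper}
\log\|Z_\alpha\|_{Lt}\le N\log2+m\,a_N(Lt)+\tau_n/2\le\tau_n .
\end{equation}

\smallskip
\emph{Step 3: descent.}
Choose the family $(Q_\alpha)$ by applying Lemma~\ref{lem:siegel} to $Z_\emptyset$. We claim that
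\begin{equation}\label{eq:claim}
\log\|Z_\alpha\|_0\le-(1-4\delta)\tau_n\qquad\text{for every word $\alpha$ of length $n\le N$}.
\end{equation}
For $n=0$, this follows from Lemma~\ref{lem:siegel} and \eqref{eq:ent-upper}. Suppose that it holds for $\alpha$, with $n<N$. Convexity on $[0,Lt]$ and \eqref{eq:ent-upper} give
\[
\log\|Z_\alpha\|_b\le-(1-4\delta)\tau_n+\frac{2b}{Lt}\tau_n\le-(1-5\delta)\tau_n .
\]
Since $f(B_0)\subset B_b$ and $m\log^+\|u\|_0\le\delta\tau_n$, we obtain
\[
\log\|u^m\cdot(Z_\alpha\circ f)\|_0\le-(1-6\delta)\tau_n=-\tau_{n+1}.
\]
In view of \eqref{eq:recursion} and \eqref{eq:ent-upper}, Lemma~\ref{lem:separation} applies with
\[
\tau=\tau_{n+1},\qquad P=P_{n+1}\circ f^{n+1},\qquad X=Z_{\alpha0},\qquad Y=Z_{\alpha1}.
\]
It gives \eqref{eq:claim} for the words $\alpha0$ and $\alpha1$. This proves the claim.

Finally, choose $\alpha\in\{0,1\}^N$ such that $Q_\alpha$ is normalized. By \eqref{eq:claim} and Lemma~\ref{lem:lower} with $e^\varepsilon=2^{1/(4d)}$,
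\[
-C_\varepsilon\,2^{N/(4d)}m\le\log\|Q_\alpha(h^{(N)})\|_0\le-(1-4\delta)\,2^{N/(2d)}m .
\]
The constant $C_\varepsilon$ does not depend on $N$ or $m$. For large $N$, this is a contradiction.
\end{proof}

\section{Applications and examples}\label{sec:applications}

\begin{proof}[Proof of Theorems~\ref{thm:injective} and~\ref{thm:entropy}]
Take $h_0,\dots,h_d\in V$ as in Assumption~\ref{ass:V}. The inclusion of $V$ is continuous, so for each $s$ there is $C_s$ with
\[
\|h_i^{(n)}\|_s\le C_s\|(uC_f)^nh_i\|_V\le C_s\|uC_f\|^n\|h_i\|_V .
\]
Hence $f$ satisfies Assumption~\ref{ass:growth}, and Theorem~\ref{thm:main} applies. A generically injective polynomial map is birational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigidity}]
(1) An open map is dominant. If it is not injective, then two disjoint open sets have images with a common nonempty open subset. This subset contains a regular value by Sard's theorem, which contradicts Theorem~\ref{thm:injective}. A proper holomorphic self-map of $\C^d$ is open and surjective, so an admissible one is an automorphism. For $d=1$, a nonconstant entire function is open, and an injective one is affine.

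(2) Here $\deg f=\lambda_1(f)=1$ by Theorem~\ref{thm:entropy}.

(3) By \cite{FM}, there are two cases. If $f$ is conjugate to a composition of generalized H\'enon maps, then $\lambda_1(f)\ge2$, so $f$ is not admissible. Otherwise $f$ is conjugate to an affine or an elementary automorphism, and $\deg f^n$ is bounded. The constants and the components of the iterates $f^n$, $n\ge0$, then span a finite-dimensional $C_f$-invariant space satisfying Assumption~\ref{ass:V}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:invariance}]
Take $u=1$ and $h=(1,\Phi_1,\dots,\Phi_d)$. Then $W(h)=J_\Phi\not\equiv0$, and $\Phi\circ f^n=g^n\circ\Phi$. By the estimate at the beginning of the proof of Theorem~\ref{thm:main} (2), applied to $g$, the map $f$ satisfies Assumption~\ref{ass:growth}. Hence $\lambda_1(f)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:automorphism}]
Part (1) is a case of Corollary~\ref{cor:invariance}. For the other parts, put $\tilde f(t,z)=(t+1,f(z))$. Then $\lambda_1(\tilde f)=\lambda_1(f)>1$.

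If $f=\phi_1$ for a holomorphic action $(\phi_t)_{t\in\C}$, then $(t,z)\mapsto(t,\phi_{-t}(z))$ conjugates $\tilde f$ to a translation. This contradicts (1) for $\tilde f$.

If the quotient in (3) is Stein, it carries $d+1$ holomorphic functions that are local coordinates at some point. They lift to a dominant map $\Phi:\C^{d+1}\to\C^{d+1}$ with $\Phi\circ\tilde f=\Phi$. This contradicts Corollary~\ref{cor:invariance}, with $g$ the identity.
\end{proof}

\begin{remark}\label{rem:sharp}
The conclusions cannot be strengthened to injectivity or to bounded degree growth. For $f(x,y)=(x/2,xy)$, the iterates
\[
f^n(x,y)=\bigl(2^{-n}x,\ 2^{-n(n-1)/2}x^ny\bigr)
\]
are locally bounded. Put $\omega=\sup_{n\ge0}\exp|f^n|$. The entire functions $g$ with $\sup|g|/\omega<\infty$ form a Banach space that contains all polynomials. Since $\omega\circ f\le\omega$, the operator $C_f$ is a contraction on it. However, $f$ collapses the line $x=0$, and $\deg f^n=n+1$.
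\end{remark}

\begin{remark}
The hypotheses are also needed. If all functions in $V\subset\OO(\C^2)$ depend only on $x$, then $(x,y^2)$ induces the identity on $V$. The non-dominant map $(0,y^2)$ has exponential degree growth, but with the weight $x$ it acts on the span of $1,x,y,xy^2$. Finally, $\C^d$ cannot be replaced by a bounded domain, since $z^2$ induces a bounded operator on the Hardy space of the disc.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} (2) is an equivalence for Assumption~\ref{ass:growth}. For boundedness itself, our conditions are only necessary; we do not determine which maps with $\lambda_1=1$ and unbounded degrees are admissible. Nor do we address the conjecture in \cite[Remark~5.1]{Ish26}, which concerns spaces with prescribed affine symmetries.
\end{remark}

\appendix
\section{Comparison with the graded jet condition}\label{app:comparison}

Let $\mathfrak m_p$ be the ideal of holomorphic germs vanishing at $p$, and let $V_{p,n}$ be the space of functions in $V$ whose germ lies in $\mathfrak m_p^n$. The condition \cite[Assumption~1.2]{Ish26} at $p$ requires
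\begin{equation}\label{eq:graded}
V_{p,n}/V_{p,n+1}=\mathfrak m_p^n/\mathfrak m_p^{n+1}
\end{equation}
for infinitely many $n$.

\begin{proposition}
Each of the following conditions implies Assumption~\ref{ass:V}.
\begin{enumerate}[label={\rm (\arabic*)}]
\item Equality \eqref{eq:graded} holds at one point $p$ for two distinct positive integers.
\item The evaluation functionals on $V$ at any two distinct points are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $p=0$. Let $n<n'$ be the two integers. Choose $h_0,\dots,h_d\in V$ whose lowest homogeneous parts are
\[
G_0=z_1^n,\qquad G_1=z_1^{n'},\qquad G_i=z_1^{n-1}z_i\quad(2\le i\le d).
\]
The quotients $G_i/G_0$ are local coordinates at a generic point, so $W(G)\not\equiv0$. As $\varepsilon\to0$, the functions $\varepsilon^{-\deg G_i}h_i(\varepsilon z)$ converge locally uniformly to $G_i$. Hence $W(h)\not\equiv0$.

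(2) Fix $h_0\in V\setminus\{0\}$. Let $k$ be the largest dimension, over all points where $h_0\neq0$, of the span of the differentials of $g/h_0$ with $g\in V$. Suppose that it is attained at $p$ by $h_1,\dots,h_k$, and that $k<d$. Near $p$, the common level set of $h_1/h_0,\dots,h_k/h_0$ is a connected manifold of positive dimension. By the maximality of $k$, every $g/h_0$ is constant on it. The evaluation functionals at its points are therefore proportional, which contradicts (2). So $k=d$, and $W(h)\not\equiv0$.
\end{proof}

\end{document}
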